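# Two vectors suffice to complete d − 1 mutually unbiased bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weiner proved that any $d$ mutually unbiased bases of $\mathbb C^d$ extend to a complete set of $d+1$. We show that the last basis in his hypothesis can be replaced by two orthogonal vectors, in every dimension. Thus, if $d-1$ mutually unbiased bases cannot be completed, no two vectors unbiased to them are orthogonal.

## 1. Results

A unit vector $\varphi\in\mathbb C^d$ is *unbiased* to an orthonormal basis if $|\langle e,\varphi\rangle|^2=1/d$ for every basis vector $e$. The maximum number $N(d)$ of mutually unbiased bases (MUBs) is at most $d+1$, and a set of $d+1$ is called *complete*.

**Previous results.** Weiner [1] proved that any $d$ MUBs can be completed, so $N(d)\ne d$. Equivalently, $d-1$ MUBs can be completed whenever there are $d-1$ orthonormal vectors unbiased to them. To my knowledge this is still the strongest completion theorem for general $d$. Related later results are the following.

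- Nietert, Szilágyi and Weiner [2] proved that a completion is unique, if it exists, when at most $\sqrt d$ bases are missing.
- For $d=4,9,25,49,121$ there are sets of $d-1$ MUBs with no unbiased vector at all (Szántó [3]; see also [4]). So $d-1$ bases alone do not suffice.
- Computer-assisted proofs of $N(6)=3$ have recently been announced [5, 6]. They concern only that dimension.

We reduce the number of extra vectors in Weiner's theorem from $d-1$ to two.

**Theorem.** *Let $d\ge2$, let $\mathcal E_1,\dots,\mathcal E_{d-1}$ be MUBs of $\mathbb C^d$, and let $\varphi,\psi$ be orthogonal unit vectors unbiased to all of them. Then there are bases $\mathcal E_d\ni\varphi,\psi$ and $\mathcal E_{d+1}$ such that $\mathcal E_1,\dots,\mathcal E_{d+1}$ is a complete set of MUBs.*

This contains Weiner's theorem, which is not used in the proof. It also widens his gap. Let $V(d)$ be the largest total number of vectors in a family consisting of some MUBs and one further orthonormal set, possibly empty, unbiased to them. Thus $N(d)=\lfloor V(d)/d\rfloor$. Weiner's theorem gives $V(d)=d^2+d$ or $V(d)\le d^2-2$. The Theorem immediately gives:

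**Corollary 1.** *Either $V(d)=d^2+d$ or $V(d)\le d^2-d+1$.*

Under a symmetry shared by the standard Pauli constructions, one vector is enough.

**Corollary 2.** *Suppose that a traceless unitary $Z$, diagonal in $\mathcal E_1$, permutes the vectors of the MUBs $\mathcal E_1,\dots,\mathcal E_{d-1}$ up to phases. If some vector is unbiased to these bases, then they can be completed.*

Indeed, if $\varphi$ is unbiased then so is $Z\varphi$, and $\langle\varphi,Z\varphi\rangle=\operatorname{Tr}Z/d=0$.

We do not prove that $N(d)\neq d-1$. Section 7 explains why the identity underlying both Weiner's proof and ours cannot, by itself, reduce two vectors to one.

**Outline.** The missing bases must lie in a known $(2d-1)$-dimensional space of matrices (§2). The two vectors single out two $d$-dimensional subspaces of it (§3). For $d\ne4$ we show that both subspaces are self-adjoint (§4) and commutative (§5). Dimension four is treated separately (§6).

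**Notation.** Inner products are linear in the second variable. On $M_d=M_d(\mathbb C)$ we use $\langle X,Y\rangle=\operatorname{Tr}X^*Y$ and $\tau=\frac1d\operatorname{Tr}$. Norms of matrices, and of linear maps on matrices, are Hilbert–Schmidt norms. For a subspace $\mathcal S\subset M_d$, the orthogonal projection onto it is $P_{\mathcal S}$, and $\sum_{b\in\mathcal S}$ denotes a sum over an orthonormal basis of $\mathcal S$. The map $X\mapsto\langle B,X\rangle A$ is written $|A\rangle\langle B|$.

A *MASA* is the algebra of matrices diagonal in some orthonormal basis. Two bases are mutually unbiased exactly when the traceless parts of their MASAs are orthogonal.

## 2. The residual space

Let $\mathcal A_i$ be the MASA of $\mathcal E_i$. Let $\mathcal B$ be the orthogonal complement of the sum of the traceless parts of $\mathcal A_1,\dots,\mathcal A_{d-1}$. It is self-adjoint, contains $1$, and has dimension $2d-1$. A unit vector $v$ is unbiased to all the $\mathcal E_i$ exactly when $vv^*\in\mathcal B$. Put

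$$K=P_{\mathcal B}+P_{\mathbb C1}=\mathrm{id}+dP_{\mathbb C1}-\sum_{i=1}^{d-1}P_{\mathcal A_i}.$$

Thus $K(X)=X+\tau(X)1$ for $X\in\mathcal B$. Call a finite family of matrices $b\in\mathcal B$ a *frame* if $K=\sum_b|b\rangle\langle b|$. The first identity below is Weiner's computation from [1, §3], with one basis fewer.

**Lemma 1.** *For every frame, every $X\in M_d$ and all vectors $a,c,e$,*

$$K(X)=\sum_b bXb^*=\sum_b b^*Xb,\tag{1}$$

$$K(ac^*)e=K(ec^*)a,\tag{2}$$

$$\langle ac^*,K(ac^*)\rangle=\langle a,K(cc^*)a\rangle,\tag{3}$$

$$\sum_b\langle bX,K(bX)\rangle=\langle X,K(X)\rangle+\tfrac2d\|X\|^2.\tag{4}$$

*Proof.* Consider the linear operation sending $|A\rangle\langle B|$ to the map $X\mapsto AXB^*$. It exchanges $\mathrm{id}$ and $dP_{\mathbb C1}$, and it fixes each $P_{\mathcal A_i}$. Hence it fixes $K$. The adjoints of a frame also form a frame, so (1) follows.

Both sides of (2) equal $\sum_b\langle c,b^*e\rangle\,ba$. Both sides of (3) equal $\sum_b|\langle a,bc\rangle|^2$. Using (1) twice, the left side of (4) is

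$$\sum_{b,b'}\operatorname{Tr}(X^*b^*b'bXb'^*)=\sum_{b'}\operatorname{Tr}\big(X^*K(b')Xb'^*\big).$$

Now use $K(b')=b'+\tau(b')1$ and $\sum_{b'}\tau(b')b'^*=\frac1dK(1)=\frac2d1$. ∎

## 3. Splitting the residual space

Define

$$\mathcal L=\{y\in\mathcal B:y\varphi\in\mathbb C\varphi\},\qquad \mathcal M_0=\mathcal B\ominus\mathcal L,\qquad \mathcal M=\mathbb C1\oplus\mathcal M_0.$$

Then $K=P_{\mathcal L}+P_{\mathcal M}$, the traceless parts of $\mathcal L$ and $\mathcal M$ are orthogonal, and $p=\varphi\varphi^*$ and $q=\psi\psi^*$ lie in $\mathcal L$. **It therefore suffices to prove that $\mathcal L$ and $\mathcal M$ are MASAs.**

For $a\perp\varphi$ put $X_a=dK(a\varphi^*)=dP_{\mathcal B}(a\varphi^*)$. Then $\langle X_a,b\rangle=d\langle a,b\varphi\rangle$ for $b\in\mathcal B$, so these matrices form $\mathcal M_0$. Put $X_\varphi=1$ and extend linearly, so that $\mathcal M=\{X_a:a\in\mathbb C^d\}$. From (2) and $K(p)=p+\frac1d1$ we obtain, for all $a,c\in\mathbb C^d$,

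$$X_a\varphi=a,\qquad X_ac=X_ca,\qquad\langle X_a,X_c\rangle=d\langle a,c\rangle.\tag{5}$$

Hence $\dim\mathcal M=\dim\mathcal L=d$, and $\tau(x)=\langle\varphi,x\varphi\rangle$ for $x\in\mathcal M$. It follows that

$$\langle X_a,x^*\rangle=d\langle a,x^*\varphi\rangle\qquad(a\in\mathbb C^d,\ x\in\mathcal M).\tag{6}$$

By (5), $\sum_{x\in\mathcal M}\|xa\|^2=\|X_a\|^2/d=\|a\|^2$. Since $K(1)=2\cdot1$, we get

$$\sum_{x\in\mathcal M}x^*x=\sum_{y\in\mathcal L}y^*y=1.\tag{7}$$

The second vector enters through the next lemma.

**Lemma 2.** *The matrix $U=X_\psi$ is a traceless unitary, and $X_aU=X_{Ua}$ for all $a$.*

*Proof.* Let $X'_a$ and $\mathcal M'$ be constructed from $\psi$ in place of $\varphi$. Apply (4) to $X=p-q$, with the frame consisting of $p$, $q$, $1/\sqrt d$ and an orthonormal basis of $\mathcal B'=\mathcal B\ominus\operatorname{span}(p,q)$.

The right side is $2+4/d$. The first three frame elements already contribute $(1+1/d)+(1+1/d)+2/d$. Since $K$ is positive semidefinite, $K(bp)=K(bq)$ for all $b\in\mathcal B'$. This says $X_{b\varphi}=X'_{b\psi}$. Taking $b\in\mathcal M_0\subset\mathcal B'$ gives $\mathcal M\subset\mathcal M'$, so $\mathcal M=\mathcal M'$.

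Now (5) for $\psi$ gives $\|x\psi\|^2=\|x\|^2/d$ and $xx'\psi=x'x\psi$ for $x,x'\in\mathcal M$. Since $Ua=X_a\psi$, the matrix $U$ is unitary. Also $\tau(U)=\langle\varphi,\psi\rangle=0$. Finally,

$$X_aUc=X_aX_c\psi=X_cX_a\psi=X_cUa=X_{Ua}c.\qquad∎$$

**Lemma 3.** *If a projection $E$ is a polynomial in $U$, then $E\in\mathcal M$ and $X_aE=X_{Ea}$. Moreover, for $y\in\mathcal L$,*

$$P_{\mathcal M}(yE)=\tau(y)E,\qquad P_{\mathcal L}(yE)=\tau(E)y,\qquad\|yE\|^2=\tau(E)\|y\|^2.\tag{8}$$

*Proof.* The first assertions follow from Lemma 2. Consequently $P_{\mathcal M}$ commutes with right multiplication by $E$. Together with $P_{\mathcal M}y=\tau(y)1$, this gives the first formula.

Apply (4) to $X=E-\tau(E)1$, with the frame formed by orthonormal bases of $\mathcal M$ and $\mathcal L$:

$$\sum_{b,b'}|\langle b',bX\rangle|^2=(1+2/d)\|X\|^2.$$

The pairs from $\mathcal M\times\mathcal M$ contribute $\|X\|^2$, because $X_aX=X_{Xa}$. Each of the two kinds of mixed pairs contributes $\sum_{y\in\mathcal L}|\tau(y)|^2\|X\|^2=\|X\|^2/d$. So the pairs from $\mathcal L\times\mathcal L$ contribute zero. This is the second formula, and the third follows from it. ∎

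In §§4–5, $E$ is the projection onto an arbitrary eigenspace of $U$, and

$$F=1-E,\qquad t=\tau(E),\qquad s=1-t.$$

Since $U$ is unitary and traceless, the triangle inequality gives $0<t\le\frac12\le s$.

## 4. Self-adjointness

Put $\mathcal M_E=\mathcal ME=\{X_a:a\in\operatorname{ran}E\}$.

**Proposition 4.** *If $d\ne4$, then $\mathcal M_E=\mathcal M_E^*$.*

*Proof.* Define

$$\mathcal O_E=\mathcal M_E+\mathcal M_E^*,\qquad\mathcal J_E=\mathcal O_E\ominus\mathcal M_E,\qquad H_E=\{a\in\operatorname{ran}E:X_a\in\mathcal M_E^*\},$$

and likewise for $F$. Note that $F\mathcal O_EF=0$, that $X_a=EX_aE$ for $a\in H_E$, and that $0\ne E\varphi\in H_E$.

By (5) and (6), $\mathcal M_E$ is orthogonal to both $\mathcal M_F$ and $\mathcal M_F^*$. Hence $\mathcal O_E\perp\mathcal O_F$, and

$$\mathcal L=\mathcal D\oplus\mathcal J_E\oplus\mathcal J_F,\qquad K=P_{\mathcal D}+P_{\mathcal O_E}+P_{\mathcal O_F},$$

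where $\mathcal D=\mathbb C1\oplus\big(\mathcal B\ominus(\mathcal O_E\oplus\mathcal O_F)\big)$ is self-adjoint.

Write $\mathcal J=\mathcal J_E$; its elements are traceless. Throughout this proof we use the frame formed by orthonormal bases of $\mathcal M_E$, $\mathcal J$, $\mathcal O_F$ and $\mathcal D$, the last one Hermitian.

Let $\Pi$ be the projection onto $C=\operatorname{ran}E\ominus H_E$, and let $\Pi'$ be the projection onto $\operatorname{ran}F\ominus H_F$. Counting dimensions gives $\dim C=\dim\mathcal J=:k$. Suppose, for a contradiction, that $k>0$.

**Step 1: supports.** If $y\in\mathcal O_E$, then $(yF)^*=Fx$ for some $x\in\mathcal M_E$. This matrix kills $\operatorname{ran}F$. It also kills each $a\in H_E$, since $Fxa=FX_ax\varphi=0$. Hence $yF=\Pi yF$.

The positive matrix $\sum_{y\in\mathcal J}yFy^*$ is therefore supported on $C$. It has trace $ks$ by (8), and it is at most $EK(F)E=sE$ by (1). So it equals $s\Pi$, and all other terms of $\Pi K(F)\Pi=\sum_b\Pi bFb^*\Pi$ vanish:

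$$\sum_{y\in\mathcal J}yFy^*=s\Pi,\qquad \Pi bF=0\quad(b\in\mathcal M_E+\mathcal O_F+\mathcal D).\tag{9}$$

Since $E\mathcal O_FE=0$, this gives $\Pi\mathcal O_F=\mathcal O_F\Pi=0$. The argument did not use $t\le s$, so by symmetry $\mathcal O_E\Pi'=0$.

**Step 2: a commutation relation.** We claim that

$$byF=ybF\qquad(y\in\mathcal J,\ b\in\mathcal D\oplus\mathcal J).\tag{10}$$

In this step $y$ and $b$ run over the chosen bases of these two spaces. By (8), $K(yF)=sy$. In the expansion (1) of $K(yF)$, the terms from $\mathcal M_E$ vanish because $\mathcal M_EF=0$. Those from $\mathcal O_F$ vanish because $\mathcal O_F\Pi=0$. Thus $\sum_b byFb^*=sy$. Together with (7), this gives

$$\sum_{b,y}\langle ybF,byF\rangle=ks,\qquad\sum_{b,y}\|byF\|^2\le ks.$$

By (9), $\sum_b bFb^*=s\Pi+R$, where $R=\sum_{b\in\mathcal D}bFb$ satisfies $R\Pi=\Pi R=0$. For $a\in H_E\oplus H_F$ the matrix $X_a$ commutes with $F$, so

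$$\sum_{x\in\mathcal M}\|Fxa\|^2=\|FX_a\|^2/d=\|X_{Fa}\|^2/d=\|Fa\|^2.$$

Hence $\langle a,Ra\rangle\le\langle a,K(F)a\rangle-\|Fa\|^2=s\|a\|^2$ for such $a$. It follows that $(1-\Pi')(s\Pi+R)(1-\Pi')\le s1$. Since $y\Pi'=0$, we get $\sum_{b,y}\|ybF\|^2\le ks$.

Combining the three estimates gives $\sum_{b,y}\|byF-ybF\|^2\le0$, which proves (10).

**Step 3: some $y\in\mathcal J$ has $\operatorname{rank}(yF)=1$.** For $f\in\operatorname{ran}F$ define $A_f:\mathcal J\to C$ by $A_fy=yf$, and let $\mathcal T$ be the space of these maps. We shall find a nonzero subspace $\mathcal J'\subset\mathcal J$, invariant under all $A_1^*A_2$ with $A_1,A_2\in\mathcal T$, such that

$$A_1A_2^*A_3=A_3A_2^*A_1\ \text{ on }\mathcal J'\qquad(A_1,A_2,A_3\in\mathcal T).\tag{11}$$

Define an antilinear map $\theta:\mathcal J\to\mathcal J$ by $\theta y=P_{\mathcal J}(y^*)$. It satisfies $\langle\theta y,y'\rangle=\operatorname{Tr}(yy')=\langle\theta y',y\rangle$. Since $y^*-\theta y\in\mathcal M_E$, we also have $y^*f=A_f\theta y$.

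*Case $\theta\ne0$.* Take $\mathcal J'=\operatorname{ran}\theta$. By (10), $\langle f,yy'f'\rangle=\langle f,y'yf'\rangle$ for $y,y'\in\mathcal J$ and $f,f'\in\operatorname{ran}F$. With $S=A_f^*A_{f'}$, this reads $\langle\theta y,Sy'\rangle=\langle\theta y',Sy\rangle$. Thus $S^*\theta=\theta S$, and $\mathcal J'$ is invariant.

For $c,c'\in C$, equations (1) and (9) give

$$\langle f,K(cf'^*)c'\rangle=\sum_{y\in\mathcal J}\langle y^*f,c\rangle\langle yf',c'\rangle=\langle\theta A_f^*c,A_{f'}^*c'\rangle.$$

By (2) this is symmetric in $c,c'$, which means $A_{f'}\theta A_f^*=A_f\theta A_{f'}^*$. Therefore

$$A_1A_2^*A_3\theta=A_1\theta A_3^*A_2=A_3\theta A_1^*A_2=A_3A_2^*A_1\theta.$$

*Case $\theta=0$.* Take $\mathcal J'=\mathcal J$. Now $\mathcal J^*$ lies in $\mathcal M_E$ and is orthogonal to $\mathcal M_E^*$, so $\mathcal J^*=\{X_c:c\in C\}$. Use an orthonormal basis $(c_i)$ of $C$ and the orthonormal basis $y_i=X_{c_i}^*/\sqrt d$ of $\mathcal J$. For $b\in\mathcal D$, equation (10) shows that $\Pi bA_f$ has entries

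$$\langle c_j,by_if\rangle=\langle c_j,y_ibf\rangle=\langle X_{c_i}c_j,bf\rangle/\sqrt d.$$

By (5) this matrix is symmetric. Taking $b=1$, so is the matrix of $A_f$.

Next, (9) gives $A_fA_{f'}^*=\Pi K(ff'^*)\Pi$. This equals $\Pi P_{\mathcal D}(ff'^*)\Pi$, because $ff'^*\perp\mathcal O_E$ and $\Pi\mathcal O_F=0$. Hence $A_1A_2^*A_3$ is a symmetric matrix, and transposing it gives (11).

*Conclusion of Step 3.* By (11), the restriction of $A_1^*A_2A_3^*A_4$ to $\mathcal J'$ is symmetric in $A_2,A_4$. Taking adjoints, it is also symmetric in $A_1,A_3$. So the operators $A_1^*A_2$ commute on $\mathcal J'$ and have a common unit eigenvector $y\in\mathcal J'$.

Since $yF\ne0$, there is $B\in\mathcal T$ with $By\ne0$. Then $B^*By=\lambda y$ with $\lambda>0$. For every $A\in\mathcal T$,

$$\lambda Ay=AB^*By=BB^*Ay\in\mathbb C\,By.$$

Thus $yF$ has rank one.

**Step 4: the contradiction.** Write $yF=\sqrt s\,cf^*$ with unit vectors $c\in C$ and $f\in\operatorname{ran}F$. Then $K(cf^*)=\sqrt s\,y$. The matrices $P_{\mathcal M}(cc^*)\in\mathcal M_E$ and $P_{\mathcal M}(ff^*)\in\mathcal M_F$ are orthogonal, so (3) gives

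$$s=\langle cf^*,K(cf^*)\rangle=\langle cc^*,K(ff^*)\rangle=\langle P_{\mathcal L}(cc^*),P_{\mathcal L}(ff^*)\rangle.$$

By (8), the two matrices in the last inner product have norms at most $\sqrt t$ and $\sqrt s$. Hence $s=t=\frac12$, and both equal $\ell/2$ for some $\ell\in\mathcal L$ with $\|\ell\|^2=2$. Since $\langle\ell E,cc^*\rangle=1=\|\ell E\|$, we have $\ell E=cc^*$. Likewise $\ell F=ff^*$. By (8),

$$K(cc^*)=\tfrac12(cc^*+ff^*)+\tfrac2dE,\qquad K(ff^*)=\tfrac12(cc^*+ff^*)+\tfrac2dF.$$

Also $d/2=\dim C+\dim H_E\ge2$. As $d\neq4$, we have $d>4$.

Let $e\in\operatorname{ran}E$ be orthogonal to $c$. Then (3) gives $K(ef^*)=0$, and (2) gives $ye=0$. Since $\|yE\|^2=\frac12$, it follows that

$$y=(cf^*+vc^*)/\sqrt2$$

for a unit vector $v$. Moreover $\langle c,v\rangle=2\langle K(cc^*),cf^*\rangle=0$. By (1), $K(cc^*)\ge ycc^*y^*=\frac12vv^*$, so

$$\tfrac12\le\langle v,K(cc^*)v\rangle=\tfrac12|\langle f,v\rangle|^2+\tfrac2d\|Ev\|^2.$$

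As $d>4$, this forces $v\in\mathbb Cf$. Then $y^*$ is a scalar multiple of $y$, so $y$ is orthogonal to both $\mathcal M_E$ and $\mathcal M_E^*$. This contradicts $0\ne y\in\mathcal O_E$. ∎

## 5. Commutativity

Let $d\ne4$. Applying Proposition 4 to every eigenspace of $U$, we see that $\mathcal M$ and $\mathcal L$ are self-adjoint, that $\mathcal M_E\subset EM_dE$, and that $\mathcal M_F\subset FM_dF$.

Write $X^E=EXE$ and $X^F=FXF$. Choose a Hermitian orthonormal basis $(y_\alpha)$ of $\mathcal L$ for which the $y_\alpha^E$ are mutually orthogonal; this amounts to diagonalizing a real quadratic form. Put

$$w_{\alpha\beta}=[y_\alpha,y_\beta],\qquad\Psi(X)=\sum_\alpha y_\alpha Xy_\alpha,\qquad\Delta=P_{\mathcal L}-\Psi.$$

The map $\Delta$ is self-adjoint and preserves Hermitian matrices. By (1),

$$\Delta(X)=\sum_{x\in\mathcal M}xXx^*-P_{\mathcal M}X.\tag{12}$$

Hence $\Delta$ kills $EM_dF$ and $FM_dE$, and preserves $EM_dE$ and $FM_dF$. Also $\Delta(E)=\Delta(F)=0$, so (8) gives $\Psi(E)=t1$ and $\Psi(F)=s1$. Let $\Delta_E$ be the restriction of $\Delta$ to $EM_dE$.

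**Proposition 5.** *We have $w_{\alpha\beta}E=0$ for all $\alpha,\beta$.*

*Proof.* **Step 1: the commutators are block diagonal.** We have $F\Psi(y_\alpha E)=FP_{\mathcal L}(y_\alpha E)=tFy_\alpha$. Therefore

$$\sum_\beta\|Fw_{\alpha\beta}E\|^2=st+st-2\operatorname{Re}\operatorname{Tr}\big(y_\alpha F\Psi(y_\alpha E)\big)=0.$$

Thus $w_{\alpha\beta}=w^E_{\alpha\beta}+w^F_{\alpha\beta}$. It remains to show that $w^E_{\alpha\beta}=0$. We record two formulas:

$$\Delta(y_\gamma^E)=\sum_\beta y_\beta^Ew^E_{\beta\gamma},\qquad 2\langle y_\delta^E,\Delta(y_\gamma^E)\rangle=\sum_\beta\langle w^E_{\beta\delta},w^E_{\beta\gamma}\rangle.\tag{13}$$

The first is the $E$-block of $\Delta(y_\gamma)=\sum_\beta y_\beta w_{\beta\gamma}$. For the second, expand $\sum_\beta\operatorname{Tr}(Ew_{\beta\delta}^*w_{\beta\gamma})$ and use

$$\operatorname{Tr}(E\Psi(y_\delta y_\gamma))=t\operatorname{Tr}(y_\delta y_\gamma)=\operatorname{Tr}(Ey_\delta y_\gamma).$$

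The result is $\operatorname{Tr}(Ey_\delta\Delta(y_\gamma))+\operatorname{Tr}(E\Delta(y_\delta)y_\gamma)$, as required.

**Step 2: two tensor identities.** Let $\sigma$ be the flip on $\mathbb C^d\otimes\mathbb C^d$, and put

$$T=\sum_\beta y_\beta\otimes y_\beta,\qquad D=T(1-\sigma).$$

Then $\sigma D=D\sigma=-D$ and $\operatorname{Tr}(D(X\otimes Y))=\operatorname{Tr}(\Delta(X)Y)$. Consequently $D=D_E+D_F$, with summands supported on $E\otimes E$ and $F\otimes F$, and $\operatorname{Tr}D_E^2=\|\Delta_E\|^2$. Since $\sum_\beta w_{\alpha\beta}\otimes y_\beta=[y_\alpha\otimes1,T]$, we have

$$(1-\sigma)\Big(\sum_\beta w_{\alpha\beta}\otimes y_\beta\Big)(1-\sigma)=[y_\alpha\otimes1+1\otimes y_\alpha,\,D].$$

Multiply on the left by $E\otimes F$, and on the right by $E\otimes F$ or by $E\otimes E$. Step 1 gives, respectively,

$$\sum_\beta\big(w^E_{\alpha\beta}\otimes y^F_\beta+y^E_\beta\otimes w^F_{\alpha\beta}\big)=0,\tag{14}$$

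$$\sum_\beta\big(w^E_{\alpha\beta}\otimes Fy_\beta E\big)(1-\sigma)=(1\otimes Fy_\alpha E)D_E.\tag{15}$$

Multiply (15) on the left by $1\otimes Ey_\alpha F$ and on the right by $D_E$. Summing over $\alpha$ and taking the trace gives

$$s\|\Delta_E\|^2=2\sum_{\alpha,\beta}\operatorname{Tr}\big(\Delta(w^E_{\alpha\beta})\,Ey_\alpha Fy_\beta E\big).$$

Substitute $F=1-E$ and use $w_{\alpha\beta}^*=w_{\beta\alpha}=-w_{\alpha\beta}$. This yields

$$s\|\Delta_E\|^2=-\sum_{\alpha,\beta}\langle w^E_{\alpha\beta},\Delta(w^E_{\alpha\beta})\rangle-2\sum_{\alpha,\beta}\operatorname{Tr}\big(\Delta(w^E_{\alpha\beta})\,y^E_\alpha y^E_\beta\big).\tag{16}$$

**Step 3: structure constants.** Put $a_\alpha=\|y^E_\alpha\|^2\le t$ and $I=\{\alpha:a_\alpha>0\}$. By (13), $w^E_{\alpha\beta}=0$ unless $\alpha,\beta\in I$. From now on all indices lie in $I$.

By (8) and the identity $y^F=y-Ey-yE+y^E$, the $y^F_\alpha$ are mutually orthogonal with squared norms $1-2t+a_\alpha>0$. So both $(y^E_\alpha)$ and $(y^F_\alpha)$ are linearly independent families. Equation (14) therefore provides scalars $\rho_{\alpha\beta\gamma}$ with

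$$w^E_{\alpha\beta}=\sum_\gamma\rho_{\alpha\beta\gamma}y^E_\gamma,\qquad w^F_{\alpha\gamma}=-\sum_\beta\rho_{\alpha\beta\gamma}y^F_\beta.$$

The first equation makes $\rho$ antisymmetric in $\alpha,\beta$, and the second makes it antisymmetric in $\alpha,\gamma$. So $\rho$ is totally antisymmetric, and

$$\operatorname{Tr}(w_{\alpha\beta}y_\gamma)=(1-2t+2a_\gamma)\,\rho_{\alpha\beta\gamma}.$$

The left side is invariant under cyclic permutations of the indices. Hence

$$\rho_{\alpha\beta\gamma}\ne0\quad\Longrightarrow\quad a_\alpha=a_\beta=a_\gamma.\tag{17}$$

**Step 4: the final inequality.** The matrices $u_\gamma=y^E_\gamma/\sqrt{a_\gamma}$ are Hermitian and orthonormal. Let $Q$ be the orthogonal projection onto their span, and put $m_{\delta\gamma}=\langle u_\delta,\Delta u_\gamma\rangle\in\mathbb R$. By (13) and (17),

$$\Delta(y^E_\gamma)=-\sum_{\alpha,\beta}\rho_{\alpha\beta\gamma}\,y^E_\alpha y^E_\beta,\qquad 2m_{\delta\gamma}=\sum_{\alpha,\beta}\overline{\rho_{\alpha\beta\delta}}\,\rho_{\alpha\beta\gamma},$$

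and $m_{\delta\gamma}=0$ unless $a_\delta=a_\gamma$. Substituting into (16) gives

$$\begin{aligned}
s\|\Delta_E\|^2&=-2\sum_{\gamma,\delta}a_\gamma m_{\delta\gamma}^2+2\sum_\gamma a_\gamma\|\Delta u_\gamma\|^2\\
&=2\sum_\gamma a_\gamma\|(1-Q)\Delta u_\gamma\|^2\\
&\le2t\,\|(1-Q)\Delta_EQ\|^2\\
&\le t\big(\|\Delta_E\|^2-\|Q\Delta_EQ\|^2\big).
\end{aligned}$$

The last line uses the self-adjointness of $\Delta_E$. Since $s\ge t>0$, we conclude that $Q\Delta_EQ=0$. The second formula in (13), with $\delta=\gamma$, now gives $w^E_{\beta\gamma}=0$. ∎

**Proof of the Theorem for $d\ne4$.** Summing Proposition 5 over the eigenspaces of $U$ shows that the $y_\alpha$ commute. They are $d$ linearly independent Hermitian matrices, so $\mathcal L$ is a MASA.

It follows that $\Psi=P_{\mathcal L}$, that is, $\Delta=0$. Let $(x_\alpha)$ be a Hermitian orthonormal basis of $\mathcal M$. By (12), $\sum_\beta x_\beta x_\alpha x_\beta=x_\alpha$. With (7), this gives

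$$\sum_\beta\|[x_\alpha,x_\beta]\|^2=2-2\Big\langle x_\alpha,\sum_\beta x_\beta x_\alpha x_\beta\Big\rangle=0.$$

So $\mathcal M$ is a MASA too. The bases of $\mathcal L$ and $\mathcal M$ are the required $\mathcal E_d$ and $\mathcal E_{d+1}$. ∎

## 6. Dimension four

Here vectors are written up to scalars, and $z,w,u$ have modulus one. We use the following classification [7, §3]. Every pair of MUBs in $\mathbb C^4$ is equivalent to the standard basis together with

$$(1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,z,-z),\quad(1,-1,-z,z).$$

If $z$ is not real, the vectors unbiased to both bases form the two circles

$$(1,1,w,-w),\qquad(1,-1,w,w).\tag{18}$$

If $z$ is real, one must add their images under permutations of the last three coordinates.

The circles (18) lie in orthogonal planes. An orthonormal basis contained in (18) meets both circles, so no vector of (18) is unbiased to it. The existence of $\varphi$ therefore forces $z$ to be real for every pair among $\mathcal E_1,\mathcal E_2,\mathcal E_3$.

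We may thus take $\mathcal E_1$ to be the standard basis and $\mathcal E_2=G$, the group of four sign vectors displayed above. Since the pair $(\mathcal E_1,\mathcal E_3)$ also has real parameter, $\mathcal E_3=vG$ for any $v\in\mathcal E_3$, with coordinatewise multiplication. After permuting the last three coordinates we may choose $v=(1,1,w,-w)$.

Then $\mathcal E_3$ lies in (18), so a vector unbiased to all three bases does not. Up to multiplication by $G$ and exchange of the last two coordinates, both of which preserve the three bases, such a vector is $(1,u,1,-u)$. Unbiasedness to $(1,1,\pm w,\mp w)$ gives $|1+u|\,|1\pm w|=2$ for both signs. Hence $w,u\in\{i,-i\}$.

So $\mathcal E_3=(1,1,i,-i)G$, and every vector unbiased to the triple lies in $(1,i,1,-i)G$ or $(1,i,-i,1)G$. These two bases complete the triple. Being orthogonal, $\varphi$ and $\psi$ lie in the same one. This finishes the proof of the Theorem. ∎

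## 7. The limit of the method

By the examples of [3], the two vectors cannot both be omitted. I do not know whether one vector always suffices.

Sections 3–5 use the given bases only through the fact that $\mathcal B$ is a self-adjoint unital space of dimension $2d-1$ satisfying (1). At that level of generality, one vector does *not* suffice.

To see this, let $2d-1\ge7$ be a prime congruent to $3$ modulo $4$. Then $\mathbb C^d$ has an equiangular tight frame of $2d-1$ vectors (see [8]). Its rank-one projections $p_j$ satisfy

$$\sum_jp_j=\tfrac{2d-1}{d}\,1,\qquad\operatorname{Tr}(p_ip_j)=\tfrac1{2d}\quad(i\ne j).$$

Put $\mathcal B=\operatorname{span}\{p_j\}$. The Gram matrix of the $p_j$ shows that $\dim\mathcal B=2d-1$ and

$$P_{\mathcal B}+P_{\mathbb C1}=\tfrac{2d}{2d-1}\sum_j|p_j\rangle\langle p_j|.$$

This operator satisfies (1), because $p_jXp_j=\operatorname{Tr}(p_jX)p_j$. The space $\mathcal B$ contains rank-one projections, but it is not spanned by the MASAs of two MUBs. Indeed, for $d\ge4$ the only rank-one projections in such a span are those of the two bases [2, Theorem 1], and no two of them have overlap $1/(2d)$.

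A completion theorem with fewer than two vectors must therefore use more about the given bases than identity (1).
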